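# Global solvability in every degree for time-periodic systems with complex coefficients in Gelfand–Shilov classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex $d_t+ic(t)\wedge P(x,D_x)$ on $\mathbb T^m\times\mathbb R^n$, where $P$ is self-adjoint and globally elliptic and $c$ is an arbitrary closed complex Gevrey 1-form. In every degree we determine, up to one critical index, the Gelfand–Shilov classes in which the complex is globally solvable. The answer combines Diophantine approximation with the twisted homology of the superlevel sets of a primitive of $\operatorname{Im}c$. For almost every cohomology class of $c$ it is purely topological. The same result holds in Gevrey classes for tube structures of any corank on tori. The proof reduces the equation at frequency $\lambda$ to a complex with only $\lambda^{o(1)}$ generators.

*Keywords:* Gelfand–Shilov spaces, differential complexes, global solvability, superlevel sets, semialgebraic geometry.

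## 1. Introduction

For an evolution operator with periodic coefficients, global solvability can fail because of small divisors or because of the shape of certain superlevel sets. For the operator $D_t+c(t)P$ on $\mathbb T\times\mathbb R^n$, de Ávila Silva and Cappiello [AC] described both obstructions. This paper treats the corresponding overdetermined systems
$$L_k=D_{t_k}+c_k(t)P(x,D_x),\qquad k=1,\dots,m,$$
on $\mathbb T^m\times\mathbb R^n$, where $\mathbb T^m=\mathbb R^m/\Lambda$ and $\Lambda=2\pi\mathbb Z^m$.

We assume that $c=\sum c_k\,dt_k=a+ib$ is closed and of Gevrey class $\mathcal G^{\sigma_0}$, $\sigma_0>1$. Its mean is denoted by $c_0=a_0+ib_0\in\mathbb C^m$. The system generates the complex
$$\mathbb L^qu=d_tu+ic\wedge Pu,\qquad 0\le q\le m-1,$$
acting on $q$-forms in $dt_1,\dots,dt_m$.

Here $P=\sum_{|\alpha|+|\beta|\le M}c_{\alpha\beta}x^\beta\partial_x^\alpha$ is self-adjoint and globally elliptic, of order $M\ge2$. Its principal symbol has constant sign. Replacing $(c,P)$ by $(-c,-P)$ if necessary, we have an orthonormal basis of eigenfunctions $\varphi_j$ with eigenvalues $\lambda_j\to+\infty$, $\lambda_j\asymp j^{M/2n}$.

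For $\sigma>1$ and $\mu\ge1/2$, the time-periodic Gelfand–Shilov space $\mathcal S_{\sigma,\mu}$ consists of the functions which satisfy, for some $C$,
$$|x^\alpha\partial_x^\beta\partial_t^\gamma u|\le C^{1+|\alpha|+|\beta|+|\gamma|}\gamma!^\sigma(\alpha!\beta!)^\mu .$$
Set $\mathscr F_\mu=\bigcup_{\sigma>1}\mathcal S_{\sigma,\mu}$ and $\mathcal Z=\{j:\lambda_jc_0\in\mathbb Z^m\}$. We use the notion of solvability of [AC, ACKT].

**Definition 1.** A $(q+1)$-form $f=\sum f_j(t)\varphi_j(x)$ is *admissible* if $\mathbb L^{q+1}f=0$ and $\exp(i\lambda_j\int_0^tc)f_j$ is exact for every $j\in\mathcal Z$. The operator $\mathbb L^q$ is *$\mathcal S_\mu$-globally solvable* if $\mathbb L^qu=f$ has a solution with coefficients in $\mathscr F_\mu$ for every admissible $f$ with coefficients in $\mathscr F_\mu$.

The topological obstruction is measured as follows. Let $\beta$ be a real closed 1-form on $\mathbb T^m$, with mean $\beta_0$ and primitive $B$ on $\mathbb R^m$. Put
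$$K(\beta)=\{\gamma\in\Lambda:\beta_0\cdot\gamma=0\},\qquad X=\mathbb R^m/K(\beta),\qquad \Omega_r=\{t\in X:B(t)>r\}.$$
Each $\zeta\in\mathbb C^m$ defines a local system $\mathbb C_\zeta$ on $X$. Its chains are the finite complex singular chains of $\mathbb R^m$ modulo the relations $\gamma T=e^{i\zeta\cdot\gamma}T$, $\gamma\in K(\beta)$, where $\gamma T$ is the translate of $T$.

**Definition 2.** The *depth* $\ell_q(\beta,\zeta)$ is the infimum of the numbers $\ell\ge0$ with the following property. For all $r\le R$, every $q$-cycle of $\Omega_r$ with coefficients in $\mathbb C_\zeta$ which bounds in $X$ is homologous in $\Omega_{r-\ell}$ to a cycle of $\Omega_R$.

This is a version of Usher's boundary depth, see [UZ]. Since cycles are compact, the depth vanishes exactly when
$$H_q(\Omega_r,\Omega_R;\mathbb C_\zeta)\to H_q(X,\Omega_R;\mathbb C_\zeta)\quad\text{is injective for all }r\le R.\tag{1.1}$$
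For exact $\beta$, $q=0$ and $\zeta=0$, this says that every $\Omega_r$ is connected.

**Definition 3.** A number $\kappa>0$ is an *obstruction exponent* in degree $q$ if there is $\kappa'<\kappa$ such that, for infinitely many $j$, one of the following holds:

- **(a)** $j\in\mathcal Z$ and $\ell_q(\lambda_jb,0)\ge\lambda_j^\kappa$;
- **(b)** $j\notin\mathcal Z$ and $\operatorname{dist}(\lambda_jc_0,\mathbb Z^m)\le\exp(-\lambda_j^\kappa)$;
- **(c)** $j\notin\mathcal Z$ and $\ell_q(\lambda_jb+\xi\cdot dt,\zeta)\ge\lambda_j^\kappa$ for some $\xi\in\mathbb R^m$, $\zeta\in\mathbb C^m$ with $|\xi|\le\lambda_j^{\kappa'}$ and $|\zeta-\lambda_jc_0|\le\exp(-\lambda_j^\kappa)$.

Let $\kappa_q\in[0,\infty]$ be the supremum of the obstruction exponents, with $\kappa_q=0$ if there are none.

We call $b_0$ *non-Liouville* if $|b_0\cdot\gamma|\ge C^{-1}|\gamma|^{-C}$ for some $C$ and all $\gamma\in\Lambda\setminus K(b)$. This holds when $b$ is exact, when its periods are commensurable, and for almost every $b_0$.

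Our main result needs no hypothesis on the zeros or on the periods of $c$.

**Theorem 1.** *Let $0\le q\le m-1$. Then $\mathbb L^q$ is $\mathcal S_\mu$-globally solvable if $M\mu\kappa_q<1$, and it is not if $M\mu\kappa_q>1$. In particular:*

1. *given $\mu_0>1/2$, it is $\mathcal S_\mu$-globally solvable for all $\mu<\mu_0$ if and only if $M\mu_0\kappa_q\le1$;*
2. *it is $\mathcal S_\mu$-globally solvable for all $\mu$ if and only if there is no obstruction exponent.*

*If $b_0$ is non-Liouville, $\kappa_q$ is unchanged when only $\xi=0$ is allowed in (c).*

The theorem does not decide the single value $\mu=1/(M\kappa_q)$. In the next statement the criterion is exact and purely topological. The assumption $M\mu>1$ excludes only $M=2$, $\mu=1/2$.

**Theorem 2.** *Let $M\mu>1$. Assume that $b_0$ is non-Liouville and that, for large $j$, the numbers $e^{i\lambda_ja_0\cdot\gamma}$, $\gamma\in K(b)$, are roots of unity of bounded order. Then $\mathbb L^q$ is $\mathcal S_\mu$-globally solvable if and only if (1.1) holds for $\beta=b$, $\zeta=\lambda_ja_0$ and all large $j$.*

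For almost every $b_0$ we have $K(b)=0$ and both assumptions hold. The criterion is then (1.1) for ordinary homology in $\mathbb R^m$, whatever $a$ and $P$ are.

The proof also applies to tube structures. Let $c^1,\dots,c^n$ be closed complex 1-forms of class $\mathcal G^{\sigma_0}$ on $\mathbb T^m$, and consider $d_t+\sum_kc^k\wedge\partial_{x_k}$ on $\mathbb T^m\times\mathbb T^n$. In Definitions 1 and 3, replace $j$ by $\eta\in\mathbb Z^n$, $\varphi_j$ by $e^{i\eta\cdot x}$, the form $\lambda_jc$ by $\sum\eta_kc^k$, and the powers of $\lambda_j$ by those of $|\eta|$.

**Theorem 3.** *Let $s\ge\sigma_0$. The tube complex is globally solvable on $q$-forms in $\mathcal G^s(\mathbb T^m\times\mathbb T^n)$ if $s\kappa_q<1$, and it is not if $s\kappa_q>1$.*

The closest earlier results are [AC], where $m=1$, and [ACKT], which covers all degrees when $b=0$. For tube structures, real forms are treated in all degrees in [BP]. In the first degree, exact imaginary forms are treated in [CH] and real-analytic ones in [HZ]. We refer to [AFJR] for a recent discussion of the intermediate degrees.

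The idea that the homology of sublevel sets governs all degrees is due to Treves [T]. We do not use his results. Indeed, Mantuano [Ma] showed that the combinatorial estimate in [T, Lemma A.5] is false, and her replacement is exponential in the number of cells. On the natural grid, with about $\lambda_j^m$ cells, such a bound is useless here.

The main new step is Proposition 2. It replaces that grid, with control of all weighted norms, by an integral complex with $\lambda_j^{o(1)}$ cells, for which an exponential bound is harmless. Approximation by polynomials as a way to bound topological complexity goes back to Yomdin, see [YC]. The link between persistent homology and small eigenvalues of twisted differentials was established in [LNV] for exact forms with finitely many critical values.

Section 2 reduces solvability to the growth of a sequence of constants and collects tools from real algebraic geometry. Section 3 constructs the small complex and expresses both these constants and the depth through the minors of one matrix. Section 4 contains the proofs of the theorems and two examples.

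## 2. Notations and preliminary results

### 2.1. Eigenfunction expansions

For a form $g$ on $\mathbb T^m$, let $\|g\|$ be its normalized $L^2$ norm and put
$$\|g\|_{\sigma,\epsilon}^2=\sum_{\tau\in\mathbb Z^m}e^{2\epsilon|\tau|^{1/\sigma}}|\hat g(\tau)|^2.$$
Write $s=M\mu$. By [ACK, Theorem 2.4] and the growth of $\lambda_j$, the series $\sum u_j\varphi_j$ belongs to $\mathcal S_{\sigma,\mu}$ if and only if
$$\|u_j\|_{\sigma,\epsilon}\le C\exp(-\epsilon|\lambda_j|^{1/s})\quad\text{for some }C,\epsilon>0\text{ and all }j.\tag{2.1}$$

### 2.2. Discretization of the equation

For a closed 1-form $\omega$ with mean $\omega_0$, set $d_\omega=d+i\omega\wedge$. The equation $\mathbb L^qu=f$ is equivalent to $d_{\omega_j}u_j=f_j$ for all $j$, where $\omega_j=\lambda_jc$.

The complex $d_\omega$ is elliptic. It is conjugate to $d+i(\omega_0\cdot dt)\wedge$, which acts on the mode $\tau$ as exterior multiplication by $i(\tau+\omega_0)$. Hence it is exact if $\omega_0\notin\mathbb Z^m$, and has the Betti numbers $\binom mk$ otherwise. In particular, $f$ is admissible if and only if each $f_j$ is $d_{\omega_j}$-exact.

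Let $\Gamma(\omega)$ be the least constant such that every $d_\omega$-exact $(q+1)$-form $f$ has a primitive $u$ with $\|u\|\le\Gamma(\omega)\|f\|$. Put $\Gamma_j=\Gamma(\omega_j)$ and $\mathcal D=d_\omega+d_\omega^*$.

By Hodge theory, the primitive of least norm satisfies $\mathcal Du=f$. Moreover, there are unit forms $u^\circ$, $f^\circ$ of degrees $q$, $q+1$ such that $\Gamma(\omega)u^\circ$ is the least primitive of $f^\circ$ and
$$\mathcal D(u^\circ+f^\circ)=\Gamma(\omega)^{-1}(u^\circ+f^\circ).\tag{2.2}$$

**Proposition 1.** *$\mathbb L^q$ is $\mathcal S_\mu$-globally solvable if and only if $\log(1+\Gamma_j)=o(\lambda_j^{1/s})$.*

*Proof.* Let $\sigma\ge\max(\sigma_0,s)$, $\omega=\omega_j$ and $\lambda=\max(1,|\lambda_j|)$. We claim that, for small $\epsilon$, $|z|\le1$ and smooth $u$,
$$\|u\|_{\sigma,\epsilon}\le\|(\mathcal D-z)u\|_{\sigma,\epsilon}+2\exp(C\epsilon\lambda^{1/s})\|u\|,\tag{2.3}$$
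with $C$ independent of $j$ and $\epsilon$.

The weight is submultiplicative, so the multiplication operator $\mathcal D-z-(d+d^*)$ has norm at most $C_0\lambda$ for $\|\cdot\|_{\sigma,\epsilon}$, where $C_0\ge1$. The symbol of $d+d^*$ is $|\tau|$ times a unitary matrix. Therefore the modes $|\tau|>2C_0\lambda$ contribute to $\|u\|_{\sigma,\epsilon}$ at most
$$\tfrac12\|(\mathcal D-z)u\|_{\sigma,\epsilon}+\tfrac12\|u\|_{\sigma,\epsilon}.$$
The other modes contribute at most $\exp(\epsilon(2C_0\lambda)^{1/\sigma})\|u\|$. The same holds when the weight is truncated from above, which makes all norms finite. Absorbing and then removing the truncation gives (2.3).

Assume the growth condition, and let $f$ be admissible. Choose $\sigma$ so large that $f$ satisfies (2.1), and let $u_j$ be the least primitive of $f_j$. Then $\|u_j\|\le C\exp(-\epsilon'\lambda^{1/s})$ for some $\epsilon'>0$. By (2.3) with $z=0$ and $\epsilon$ small, the $u_j$ satisfy (2.1).

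Conversely, suppose that $\Gamma_j\ge\exp(\epsilon'\lambda_j^{1/s})$ along a subsequence. Put $f_j=f_j^\circ/\Gamma_j$ along it and $f_j=0$ otherwise. By (2.2) and (2.3), $f$ is admissible and satisfies (2.1). Every solution has $\|u_j\|\ge1$ along the subsequence, so it is not in $\mathscr F_\mu$. ∎

### 2.3. Semialgebraic sets

A subset of $\mathbb R^m$ has *complexity* at most $D\ge2$ if it is a Boolean combination of sign conditions on at most $D$ real polynomials of degree at most $D$. We use three standard facts, in which $C$ depends only on $m$.

**(S1)** Given a compact set and at most $D$ subsets of it, all of complexity at most $D$, there is a semialgebraic triangulation in which each subset is a union of open simplices. The number of simplices and their complexities are at most $D^C$. See [BPR, Theorem 5.43] and, for the bounds, also the last section of [BNZ].

**(S2)** A $k$-dimensional set of complexity at most $D$ in a cube of side $2\pi$ has $k$-volume at most $D^C$. This follows from the Cauchy–Crofton formula, see [YC, Chapter 5].

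**(S3)** Oriented semialgebraic simplices define currents of integration which satisfy Stokes' formula. Let $\mathcal C(S)$ be the complex spanned over $\mathbb C$ by those contained in $S$. For compact semialgebraic $S$, it contains the simplicial chain complex of each semialgebraic triangulation of $S$, and the inclusion induces an isomorphism in homology. See [Ha, HLTV].

We also use Cramer's rule in the following form. If a linear system with at most $D$ equations and unknowns has coefficients $0,\pm1$ and is solvable for the right-hand side $w$, then it has a solution $x$ with
$$|x|_1\le D!\,|w|_1.\tag{2.4}$$

The next lemma is an arithmetic Łojasiewicz inequality of the kind proved by Brownawell [Br].

**Lemma 1.** *Let $\mathcal P\subset\mathbb Z[z_1,\dots,z_m]$ consist of polynomials of degree at most $D\ge2$, with coefficients bounded by $e^D$. Let $T\ge1$ and $z\in\mathbb C^m$, $|z|\le e^T$. If $\mathcal P$ has no common zero within distance $e^{-T}$ of $z$, then $\max_{g\in\mathcal P}|g(z)|\ge\exp(-D^CT)$, with $C=C(m)$.*

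*Proof.* We may assume that $\mathcal P$ is linearly independent, so it has at most $(D+1)^m$ elements. Then $Q=\sum|g|^2$ is an integer polynomial in $2m$ real variables. With $k=\lceil e^T\rceil$, the set
$$\{Q(z):\ |z|\le k,\ \ \forall z'\ (Q(z')=0\Rightarrow k|z-z'|\ge1)\}$$
is a compact subset of $(0,\infty)$. By quantifier elimination in a fixed number of variables [BPR, Theorem 14.16], it is described by univariate integer polynomials of degree at most $D^C$ and bit size at most $D^CT$. Its minimum is a nonzero root of one of them, and Cauchy's bound for roots gives the claim. ∎

## 3. Global solvability and finite complexes

From now on we only use that $\lambda_j\to\infty$ and that the closed forms $\omega_j/\lambda_j$ are bounded in $C^\infty$. We take $j$ large and omit it from the notation. The letter $C$ denotes constants independent of $j$, $\xi$ and $\zeta$.

Let $\Phi$ be the primitive of $\omega$ on $\mathbb R^m$ with $\Phi(0)=0$, and put $B=\operatorname{Im}\Phi$, $\beta=dB$. Let $N\ge\log\lambda$ be the least integer such that the Fourier coefficients of $B-\beta_0\cdot t$ with $|\tau|>N$ have moduli summing to at most 1. This sum is $O(\lambda N^{-k})$ for every $k$. Hence
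$$N=\lambda^{o(1)},\qquad\lambda\le e^N.\tag{3.1}$$

In the truncated series, replace each factor $e^{ikt_l}$ on $[0,2\pi]$ by its Taylor polynomial of degree $CN$. Correct it by a linear function so that it equals 1 at both ends, and extend it periodically. For $C$ large the error in each factor is at most $e^{-2N}$. Taking the real part and adding $\beta_0\cdot t$, we obtain a continuous function $p$ with
$$|p-B|\le2,\qquad p(t+\gamma)=p(t)+\beta_0\cdot\gamma\quad(\gamma\in\Lambda).$$
On each closed cube of the lattice $\Lambda$, it is a polynomial of degree at most $CN$.

### 3.1. Reduction to a grid

A *weighted complex* is a chain complex $Z$ over $\mathbb C$ with an action of $\Lambda$ and a basis of *cells*, which $\Lambda$ permutes freely with at most $\lambda^C$ orbits. Each cell $e$ has a position $t_e\in\mathbb R^m$ and a level $\nu(e)\in\mathbb R$, with
$$t_{\gamma e}=t_e+\gamma,\qquad\nu(\gamma e)=\nu(e)+\beta_0\cdot\gamma.$$
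An equivariant linear map is *controlled* if the image of each cell $e$ is a combination of cells $e'$ with
$$|t_{e'}-t_e|\le C,\qquad\nu(e')\ge\nu(e)-C,$$
and the moduli of its coefficients sum to at most $\exp(N^C)$.

Let $Z_\zeta$ be the complex of cochains $\phi$ with $\phi(\gamma e)=e^{i\zeta\cdot\gamma}\phi(e)$, with coboundary $\delta$. On $Z_{\omega_0}$ we use the norm
$$\|\phi\|^2=\sum_{e\bmod\Lambda}\exp(2\nu(e))\,|\phi(e)|^2.$$
Transposes of controlled maps have norm at most $\exp(N^C)$. Let $\Gamma(Z)$ be the least constant such that every coboundary $\phi\in Z_{\omega_0}$ of degree $q+1$ has a primitive of norm at most $\Gamma(Z)\|\phi\|$.

Let $Y$ be the cubical chain complex of the grid of mesh $h=2\pi/\lceil\lambda\rceil$. The position $t_y$ is the centre of $y$, and $\nu(y)=B(t_y)$. Both $B$ and $p$ oscillate by at most $C$ on each closed cell $\bar y$.

We use a smooth version of Whitney forms. Fix a smooth function $\psi$ equal to 0 on $(-\infty,1/3]$ and to 1 on $[2/3,\infty)$. In one variable, attach $d\psi(t/h-k)$ to the edge $[hk,h(k+1)]$, and $\psi(t/h-k+1)-\psi(t/h-k)$ to the vertex $hk$. Products of these give forms $\psi_y$ on $\mathbb R^m$. The form $\psi_y$ vanishes near each closed cell not containing $y$, and the functions attached to the vertices sum to 1.

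Let $I$ be integration over cells and $W\phi=\sum\phi(y)\psi_y$. Both are cochain maps, and $IW=1$. Moreover,
$$1-WI=d\mathcal K+\mathcal Kd,\qquad\sup_{\bar y}|\mathcal KU|\le C\sup_{\bar y}|U|\quad(\dim y=m),\tag{3.2}$$
for an operator $\mathcal K$ on smooth forms which commutes with $\Lambda$.

Indeed, in one variable let $\mathcal K$ vanish on functions and send a 1-form $U$ to the primitive of $U-WIU$ which vanishes at all nodes. In general, let $\mathcal K_l$ and $\Pi_l$ be this operator and $WI$ acting in the variable $t_l$, with the usual signs. Then $WI=\Pi_1\cdots\Pi_m$, and we take $\mathcal K=\sum_l\Pi_1\cdots\Pi_{l-1}\mathcal K_l$.

**Lemma 2.** $\lambda^{-C}\le(1+\Gamma(\omega))/(1+\Gamma(Y))\le\lambda^C$.

*Proof.* The map $u\mapsto e^{i\Phi}u$ transforms $d_\omega$ into $d$, and $|e^{i\Phi}|=e^{-B}$. Put $\tilde I=Ie^{i\Phi}$, $\tilde W=e^{-i\Phi}W$ and $\tilde{\mathcal K}=e^{-i\Phi}\mathcal Ke^{i\Phi}$. Then
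$$\|\tilde Iu\|\le\lambda^C\|u\|_\infty,\qquad\|\tilde W\phi\|_{H^m}\le\lambda^C\|\phi\|,\qquad\|\tilde{\mathcal K}u\|_\infty\le C\|u\|_\infty.$$
We also have the elliptic estimates
$$\|u\|_{H^{k+1}}\le C_k(\|\mathcal Du\|_{H^k}+\lambda\|u\|_{H^k}).$$

If $\Gamma(\omega)\ge1$, these estimates and (2.2) give $\|f^\circ\|_\infty\le\lambda^C$. Let $\phi$ be the least primitive of $\tilde If^\circ$. By (3.2), $\tilde{\mathcal K}f^\circ+\tilde W\phi$ is a primitive of $f^\circ$. Hence $\Gamma(\omega)\le\lambda^C(1+\Gamma(Y))$.

Conversely, let $\phi$ be a coboundary and let $u$ be the least primitive of $\tilde W\phi$. Since $\mathcal Du=\tilde W\phi$, we get $\|u\|_\infty\le\lambda^C(1+\Gamma(\omega))\|\phi\|$. Finally, $\delta\tilde Iu=\phi$. ∎

### 3.2. Reduction to a small complex

**Proposition 2.** *There is a weighted complex $E$, with at most $N^C$ orbits of cells, which has the following properties.*

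1. *It is the chain complex of a regular cell decomposition of $\mathbb R^m$, each cell of which lies in a cube of $\Lambda$. The incidence numbers are $0,\pm1$, and $\nu(e')\ge\nu(e)$ whenever $e'\subset\bar e$.*
2. *There are controlled chain maps $\pi:Y\to E$, $\iota:E\to Y$ and controlled maps $F$, $G$ such that*
$$1-\iota\pi=\partial F+F\partial,\qquad1-\pi\iota=\partial G+G\partial.$$

*Proof.* All choices are made for one element of each $\Lambda$-orbit and then translated. By a *face* we mean a closed cube $\Delta$ of the lattice $\Lambda$, of any dimension. Its relative interior is $\Delta^\circ$, and $\Delta_r=\Delta\cap\{p\ge r\}$.

*Step 1: the cells.* Let $\operatorname{Cr}(\Delta)$ be the set of critical values of the restrictions $p|_{\Delta'^\circ}$, where $\Delta'$ runs over all faces of all $m$-cubes containing $\Delta$. Values at vertices count as critical. The polynomial $p$ is constant on each component of a critical set, so (S1) shows that $\operatorname{Cr}(\Delta)$ has at most $N^C$ elements. It contains the extreme values of $p|_\Delta$, and $\operatorname{Cr}(\Delta')\supset\operatorname{Cr}(\Delta)$ if $\Delta'\subset\Delta$.

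We triangulate the faces in order of *decreasing* dimension. The triangulation of $\Delta$ is chosen compatible with:

- the proper faces of $\Delta$;
- the sets $\Delta_v$, $v\in\operatorname{Cr}(\Delta)$;
- those simplices of the larger faces which lie in $\Delta$.

There are $m+1$ stages, so (S1) bounds all numbers and complexities by $N^C$.

The cells of $E$ are the open simplices of the triangulation of $\Delta$ which lie in $\Delta^\circ$, for all faces $\Delta$. The closure of a cell is a ball whose boundary is a union of cells of lower dimension. Thus we have a regular cell decomposition, and $E$ is a subcomplex of $\mathcal C(\mathbb R^m)$.

For $e\subset\Delta^\circ$, choose $t_e\in e$, and let $\nu(e)$ be the largest $v\in\operatorname{Cr}(\Delta)$ with $e\subset\Delta_v$. Property 1 follows.

*Step 2: comparison of homology.* Let $E(\Delta,r)$ be the subcomplex spanned by the cells in $\Delta$ of level at least $r$. We claim that, for all $\Delta$ and $r$,
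$$E(\Delta,r)\hookrightarrow\mathcal C(\Delta_r)\quad\text{induces an isomorphism in homology.}\tag{3.3}$$
For a face $\Delta'\subset\Delta$, let $v$ be the least element of $\operatorname{Cr}(\Delta')\cup\{+\infty\}$ with $v\ge r$. The cells of level at least $r$ in $\Delta'^\circ$ are exactly those of $\Delta'_v\setminus\partial\Delta'$, and $\Delta'_v$ is a subcomplex. Filtering both sides of (3.3) by the skeleta of $\Delta$, we reduce to showing that
$$(\Delta'_v,\Delta'_v\cap\partial\Delta')\hookrightarrow(\Delta'_r,\Delta'_r\cap\partial\Delta')$$
induces an isomorphism in homology. This is trivial if $v=r$. If $v=+\infty$, all these sets are empty.

Otherwise, $p$ has no critical value in $[r,v)$ on any face of $\Delta'$. A partition of unity gives a vector field on $\Delta'\cap\{r\le p<v\}$, tangent to all faces, along which $p$ has derivative 1. Its flow retracts the pair at level $r$ by deformation onto the pair at any level $r'\in[r,v)$. As $r'\uparrow v$, these compact triangulable pairs decrease to the pair at level $v$. Continuity of Čech cohomology proves (3.3).

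*Step 3: the map $\pi$.* For a cell $y$ of $Y$, let $\Delta(y)$ be the smallest face containing it, and let $r(y)=\min_{\bar y}p$. By induction on $\dim y$ we construct
$$\pi y\in E(\Delta(y),r(y)),\qquad F'y\in\mathcal C(\Delta(y)_{r(y)})$$
such that
$$y-F'\partial y=\pi y+\partial F'y.\tag{3.4}$$
We also require both chains to be combinations of at most $N^C$ simplices of complexity at most $N^C$, with coefficients at most $\exp(N^C)$.

By the inductive hypothesis, $w=y-F'\partial y$ lies in $\mathcal C(\Delta(y)_{r(y)})$, and $\partial w=\pi\partial y\in E(\Delta(y),r(y))$. Triangulate $\Delta(y)_{r(y)}$ compatibly with the cells of $E(\Delta(y),r(y))$, with $y$, and with the simplices of $F'\partial y$. This takes at most $N^C$ simplices, of complexity at most $N^C$. The mesh $h$ does not enter this bound, because only $y$ and its boundary cells are involved.

The resulting simplicial chain complex contains $w$ and $E(\Delta(y),r(y))$. Its quotient by the latter is acyclic, by (3.3) and (S3). Thus (3.4) is a solvable linear system of size at most $N^C$, with coefficients $0,\pm1$. By (2.4) it has a solution with the required bound. The constant $C$ increases only $m+1$ times during the induction. Taking boundaries in (3.4) gives $\partial\pi=\pi\partial$, and $\pi$ is controlled.

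*Step 4: the maps $\iota$ and $F$.* Define
$$\iota T=\sum_y\langle T,\psi_y\rangle\,y,\qquad T\in\mathcal C(\mathbb R^m).$$
This is a chain map, equal to the identity on $Y$. It sends $\mathcal C(\bar y)$ to cubical chains of $\bar y$. By (S2) and $|\psi_y|\le\lambda^C$, both $\iota|_E$ and $F=\iota F'$ are controlled. Applying $\iota$ to (3.4) gives $1-\iota\pi=\partial F+F\partial$.

*Step 5: the map $G$.* Apply the descending construction of Step 1 to the fine grid, compatibly with the cells of $E$. This gives an invariant common refinement of $E$ and $Y$, for which we need no bounds.

On this refinement, both $1$ and $\iota$ preserve the augmentation. Both send a cell contained in an open grid cell $y$ into $\mathcal C(\bar y)$, which has the homology of a point. The acyclic carrier theorem gives an equivariant $J$, with the same carriers, such that $1-\iota=\partial J+J\partial$. Hence, on $E$,
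$$g:=1-\pi\iota=\partial J'+J'\partial,\qquad J'=J+F'\iota.$$
There is a constant $C_0$ such that, for each cell $e\subset\Delta^\circ$,
$$ge\in E_e:=E(\Delta,\nu(e)-C_0),\qquad J'e\in\mathcal C_e:=\mathcal C(\Delta_{\nu(e)-C_0}).$$

We construct $Ge\in E_e$ and $Se\in\mathcal C_e$, by induction on $\dim e$, so that
$$J'e+S\partial e=Ge+\partial Se.$$
The left side has boundary $ge-G\partial e\in E_e$, so this is possible by (3.3). Taking boundaries gives $g=\partial G+G\partial$.

It remains to bound $G$. For equivariant maps with $Ge\in E_e$, the last identity is a linear system in at most $N^C$ unknown coefficients. It has at most $N^C$ equations and its matrix has entries $0,\pm1$. We have just shown that it is solvable, and $g$ is controlled. By (2.4) it has a controlled solution. ∎

If $\phi$ is a coboundary of $Y_{\omega_0}$, then $\phi=\pi^*\iota^*\phi+\delta F^*\phi$, and $\iota^*\phi$ is a coboundary of $E_{\omega_0}$. Thus $\Gamma(Y)\le\exp(N^C)(1+\Gamma(E))$. The same argument applies with $Y$ and $E$ exchanged. Together with Lemma 2, this gives
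$$\big|\log(1+\Gamma(\omega))-\log(1+\Gamma(E))\big|\le N^C.\tag{3.5}$$

### 3.3. Minors and depth

Choose representatives $e_k$ of the $q$-cells and $e_l'$ of the $(q+1)$-cells of $E$ in $[0,2\pi]^m$. Write $\partial e'_l=\sum_{k,\gamma}n_{kl\gamma}\,\gamma e_k$, and define the matrix
$$A(\zeta)_{kl}=\sum_\gamma n_{kl\gamma}\exp\big(\nu(e'_l)-\nu(e_k)+i\zeta\cdot\gamma\big).$$
Its singular values are denoted by $\varsigma_1(\zeta)\ge\varsigma_2(\zeta)\ge\cdots$. The transpose of $A(\omega_0)$ represents $\delta$ in orthonormal bases. So $\Gamma(E)$ is the inverse of the least nonzero singular value of $A(\omega_0)$, or 0 if this matrix vanishes.

The boundary does not decrease levels, so each term of $A(\omega_0)$ has modulus at most 1. Hence
$$\|A(\omega_0)\|\le N^C,\qquad\|A(\zeta)-A(\omega_0)\|\le N^C|\zeta-\omega_0|\quad\text{if }|\zeta-\omega_0|\le1.\tag{3.6}$$

By (3.2) and Proposition 2, $E_\zeta$ has the cohomology of $d+i(\zeta\cdot dt)\wedge$. Taking alternating sums of dimensions, we find an integer $\rho$ such that
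$$\operatorname{rank}A(\zeta)=\rho\ \ (\zeta\notin\mathbb Z^m),\qquad\operatorname{rank}A(\zeta)=\rho-\tbinom{m-1}q<\rho\ \ (\zeta\in\mathbb Z^m).\tag{3.7}$$

Each minor of $A(\zeta)$ has the form
$$e^{-w}\sum_{\gamma\in\Lambda,\ |\gamma|\le N^C}n_\gamma e^{i\zeta\cdot\gamma},\qquad n_\gamma\in\mathbb Z,\quad\sum|n_\gamma|\le\exp(N^C),\tag{3.8}$$
where $w=\sum\nu(e_k)-\sum\nu(e'_l)$, with sums over its rows and columns. We call $\gamma$ a *term* if $n_\gamma\ne0$, and $w+\beta_0\cdot\gamma$ its *weight*. Weights are nonnegative. At $\zeta=\omega_0$, a term has modulus $|n_\gamma|e^{-\text{weight}}$.

Now fix $\xi\in\mathbb R^m$ and $\zeta\in\mathbb C^m$. Put
$$\beta'=\beta+\xi\cdot dt,\qquad K'=K(\beta'),\qquad\nu'(e)=\nu(e)+\min_{t\in\bar e}\xi\cdot t.$$
The boundary does not decrease $\nu'$ either.

A coset $\Theta$ of $K'$ is *active* in the minor (3.8) if $\sum_{\gamma\in\Theta}n_\gamma e^{i\zeta\cdot\gamma}\ne0$. Its weight is $w'+\beta'_0\cdot\gamma$, $\gamma\in\Theta$, where $w'$ is formed with $\nu'$. This differs from the weight of each term in $\Theta$ by at most $N^C|\xi|$.

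Let $\rho'\le\rho$ be the largest order of a minor having an active coset. Let $w_*$ be the least weight of an active coset in a minor of order $\rho'$, with $w_*=0$ if $\rho'=0$.

**Lemma 3.** *There is $\ell'\ge0$ such that*
$$|\ell'-\ell_q(\beta',\zeta)|\le C(1+|\xi|),\qquad\ell'\le w_*\le\rho'\ell'.$$

*Proof.* Let $\mathcal R$ be the quotient of the group ring $\mathbb C[\Lambda]$ by the relations $\gamma=e^{i\zeta\cdot\gamma}$, $\gamma\in K'$. Tensor products below are over $\mathbb C[\Lambda]$. Definition 2 makes sense for any complex filtered by levels. Let $\ell'$ be the depth of $E\otimes\mathcal R$, filtered by $\nu'$.

Give the cell $y$ of $Y$ the level $\min_{\bar y}(B+\xi\cdot t)$, and put $\eta=C(1+|\xi|)$. The cubical subcomplex of $\mathbb R^m/K'$ of level greater than $r$ lies between the superlevel sets $\Omega_{r+\eta}$ and $\Omega_r$ of $B+\xi\cdot t$. Cellular and singular homology agree, so the depth of $Y\otimes\mathcal R$ is within $\eta$ of $\ell_q(\beta',\zeta)$.

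The maps $\pi,\iota,F,G$ lower the new levels by at most $\eta$. If $T$ is a boundary in $Y\otimes\mathcal R$ and $\pi T=\partial S+T'$, then
$$T=\partial(\iota S+FT)+\iota T'.$$
This identity and its counterpart for $E$ show that the two depths differ by at most $2\eta$. The first assertion follows.

For the second we use non-Archimedean elimination, as in [UZ]. The subgroup $K'$ is a direct summand of $\Lambda$, so $\mathcal R$ is a Laurent polynomial ring. It carries the valuation $\operatorname{val}$ given by the least value of $\beta'_0\cdot\gamma$ on the monomials present. Each nonzero element is a unit times $1-x$, with $\operatorname{val}x>0$. By geometric series, $\mathcal R$ is dense in its fraction field $\mathbb K$.

The level of a chain $\sum x_ke_k$ is $\min_k(\operatorname{val}x_k+\nu'(e_k))$, and this formula extends to coefficients in $\mathbb K$. Give an entry $x_{kl}$ of the boundary matrix the weight $\operatorname{val}x_{kl}+\nu'(e_k)-\nu'(e'_l)\ge0$, and similarly for minors.

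Perform Gaussian elimination over $\mathbb K$, always choosing a pivot of least weight. The changes of basis preserve the level function. By the Cauchy–Binet formula they also preserve the least weight of the minors of each order. We reach a diagonal matrix whose nonzero entries have weights $0\le\ell_1\le\dots\le\ell_{\rho'}$. Thus $w_*=\sum\ell_i$. The case $\rho'=0$ is trivial, and otherwise it suffices to show that $\ell'=\ell_{\rho'}$.

A boundary $T$ of level greater than $r$ has a primitive over $\mathbb K$ of level greater than $r-\ell_{\rho'}$. Approximating it by a chain $S$ over $\mathcal R$, we can make the level of $T-\partial S$ as large as we wish. Hence $\ell'\le\ell_{\rho'}$.

Conversely, clear denominators in the basis vector of degree $q+1$ belonging to the last pivot. Let $T$ be its boundary and $r$ the level of $T$. If $T-\partial S$ has level greater than $r$, the corresponding coordinate of $S$ has level exactly $r-\ell_{\rho'}$. Hence $\ell'\ge\ell_{\rho'}$. ∎

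## 4. Proof of the main theorem

Set
$$\kappa^*=\limsup_{j\to\infty}\frac{\log\log(e+\Gamma_j)}{\log\lambda_j}.$$
We prove that $\kappa^*=\kappa_q$. We shall use that $\varsigma_1\cdots\varsigma_k$ is the norm of $\bigwedge^kA$. It therefore lies between the largest modulus of a minor of order $k$ and $\exp(N^C)$ times that modulus.

### 4.1. Sufficient conditions

**Proposition 3.** $\kappa^*\le\kappa_q$.

*Proof.* We may assume that $\kappa^*>0$. Fix numbers
$$\kappa^*>\theta_0>\theta_1>\dots>\theta_{m+1}>0.$$
It suffices to prove that $\kappa_q\ge\theta_{m+1}$. By (3.1) and (3.5), we may pass to a subsequence on which $\Gamma(E)\ge\exp(\lambda^{\theta_0})$. By (3.6), every minor of $A(\omega_0)$ of order $\operatorname{rank}A(\omega_0)$ then has modulus at most
$$\exp(N^C-\lambda^{\theta_0}).\tag{4.1}$$

*The resonant case.* Suppose that $\omega_0\in\mathbb Z^m$ infinitely often. For these indices take $\xi=0$ and $\zeta=\omega_0$. There is only one coset, so $\rho'=\operatorname{rank}A(\omega_0)$. Each minor is an integer multiple of $e^{-w}$, and (4.1) gives $w_*\ge\lambda^{\theta_0}-N^C$. By Lemma 3, $\ell_q(\beta,0)\ge\lambda^{\theta_0}/N^C$. Thus (a) holds with $\kappa=\theta_1$.

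From now on $\omega_0\notin\mathbb Z^m$, so (4.1) concerns the minors of order $\rho$.

*Choice of $\xi$.* Let $R=N^C$ bound the distance between any two terms of a minor. Put
$$V_i=\operatorname{span}_{\mathbb R}\{\gamma\in\Lambda:\ |\gamma|\le R,\ |\beta_0\cdot\gamma|\le\lambda^{\theta_i}\}.$$
These $m+2$ subspaces of $\mathbb R^m$ decrease, so $V_i=V_{i+1}$ for some $i\le m$. Passing to a subsequence, we may assume that $i$ is fixed.

Put $L=\lambda^{\theta_i}$, and let $-\xi$ be the orthogonal projection of $\beta_0$ on $V_i$. The space $V_{i+1}$ has a basis of lattice vectors with $|\gamma|\le R$ and $|\xi\cdot\gamma|\le\lambda^{\theta_{i+1}}$. Their Gram determinant is at least 1. Therefore
$$|\xi|\le N^C\lambda^{\theta_{i+1}},\qquad\text{so}\qquad N^{C'}(1+|\xi|)=o(L)\quad\text{for every }C'.\tag{4.2}$$
By construction, every $\gamma\in\Lambda$ with $|\gamma|\le R$ either belongs to $K'$ or satisfies $|\beta_0\cdot\gamma|>L$.

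*Choice of $\zeta$.* In a minor of order $\rho$, call a coset $\Theta$ *low* if it contains a term $\gamma_0$ of weight at most $L/4$. The weight of any term outside $\Theta$ differs from that of $\gamma_0$ by more than $L$. As weights are nonnegative, it exceeds $L$. Hence (3.8) and (4.1) show that the function
$$g(\zeta)=\sum_{\gamma\in\Theta}n_\gamma e^{i\zeta\cdot(\gamma-\gamma_0)}\qquad\text{satisfies}\qquad|g(\omega_0)|\le e^{-L/2}.\tag{4.3}$$

Consider these functions for all low cosets of all minors of order $\rho$. Their frequencies lie in $K'$, so they are invariant under translation by $i\beta'_0$. Regard them as Laurent polynomials in the variables $e^{2\pi i\zeta_k}$. Let $z$ be the point corresponding to $\omega_0-i\beta_0'=\operatorname{Re}\omega_0-i\xi$. Then $|z_k^{\pm1}|\le e^{2\pi|\xi|}$.

Multiplying by a monomial, we obtain integer polynomials of degree at most $N^C$, with coefficients at most $\exp(N^C)$. By (4.2) and (4.3), their values at $z$ are at most $e^{-L/3}$ in modulus. Lemma 1, with $T=L/N^{C}$ and $C$ large, gives a common zero $z'$ with $|z'-z|\le\exp(-L/N^C)$.

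Put $\zeta_k=\omega_{0,k}+(2\pi i)^{-1}\log(z'_k/z_k)$. Using (4.2) again, we get
$$|\zeta-\omega_0|\le\exp(-L/N^C),$$
and no low coset is active for $(\xi,\zeta)$. If there are no low cosets, we simply take $\zeta=\omega_0$.

*Conclusion.* Fix $\theta_{i+1}<\kappa'<\kappa<\theta_i$.

If $\rho'<\rho$, all minors of order $\rho$ vanish at $\zeta$. Then $\zeta\in\mathbb Z^m$ by (3.7), and (b) holds.

If $\rho'=\rho$, then $w_*\ge L/4-N^C|\xi|$. Lemma 3 and (4.2) give $\ell_q(\beta+\xi\cdot dt,\zeta)\ge L/N^C$, and (c) holds.

Thus $\kappa$ is an obstruction exponent. ∎

### 4.2. Necessary conditions

**Proposition 4.** $\kappa^*\ge\kappa_q$.

*Proof.* Let $\kappa$ be an obstruction exponent and put $L=\lambda^\kappa$. By (3.1) and (3.5), it suffices to show that each of (a), (b), (c) implies $\log\Gamma(E)\ge L/N^C$.

In case (b), (3.6) and (3.7) give $0<\varsigma_\rho(\omega_0)\le N^Ce^{-L}$, as required.

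In case (c), take the given $\xi$ and $\zeta$. In case (a), take $\xi=0$ and $\zeta=\omega_0$. In both cases $N^C(1+|\xi|)=o(L)$ for every $C$, so Lemma 3 gives $w_*\ge L-o(L)$. In particular $\rho'\ge1$.

In a minor of $A(\zeta)$ of order $\rho'$, the inactive cosets contribute zero. Every term of an active coset has weight at least $L-o(L)$. Since $|\zeta-\omega_0|\le e^{-L}$, all these minors have modulus at most $e^{-L+o(L)}$. Consequently $\varsigma_{\rho'}(\zeta)\le e^{-L/2\rho'}$, and (3.6) yields
$$\varsigma_{\rho'}(\omega_0)\le e^{-L/2\rho'}+N^Ce^{-L}\le\exp(-L/N^C).$$
This singular value is not zero. In case (c), the rank of $A(\omega_0)$ is $\rho\ge\rho'$. In case (a), there is only one coset and the rank equals $\rho'$. ∎

### 4.3. End of the proofs

*Proof of Theorem 1.* We have shown that $\kappa^*=\kappa_q$. Hence $\log(1+\Gamma_j)=o(\lambda_j^{1/M\mu})$ holds if $M\mu\kappa_q<1$ and fails if $M\mu\kappa_q>1$. Proposition 1 gives the assertions on solvability.

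Suppose now that $b_0$ is non-Liouville. If $|\gamma|\le N^C$, then $|\lambda b_0\cdot\gamma|$ is either zero or at least $\lambda^{1-o(1)}$. So the proof of Proposition 3 produces $\xi=0$ whenever $\theta_0<1$. This settles the case $\kappa_q\le1$.

A constant form has depth zero, and adding a periodic function bounded by $\eta$ to the primitive changes the depth by at most $2\eta$. The depths in (a) and (c) are therefore $O(\lambda)$. Obstruction exponents greater than 1 can thus come only from (b), which does not involve $\xi$. ∎

*Proof of Theorem 2.* Put $\ell^{(j)}=\ell_q(b,\lambda_ja_0)$. These numbers take finitely many values, and $\ell_q(\lambda_jb,\lambda_jc_0)=\lambda_j\ell^{(j)}$ for large $j$. If $\ell^{(j)}>0$ infinitely often, every $\kappa<1$ is an obstruction exponent. By Theorem 1, solvability fails.

Suppose instead that $\ell^{(j)}=0$ for large $j$. We show that $\kappa^*=0$. Otherwise, run the proof of Proposition 3 with $\theta_0<1$, so that $\xi=0$. The resonant case would give $\ell^{(j)}>0$.

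In the other case, the numbers $g(\omega_0)$ in (4.3) are algebraic integers of a fixed cyclotomic field, and their conjugates are at most $\exp(N^C)$ in modulus. Their field norms are integers of modulus less than 1, so they vanish. We may therefore take $\zeta=\omega_0$. Since $\omega_0\notin\mathbb Z^m$, we have $\rho'=\rho$, and again $\ell^{(j)}>0$. This is a contradiction. ∎

*Proof of Theorem 3.* The space $\mathcal G^s(\mathbb T^m\times\mathbb T^n)$ is described by (2.1), with $\sigma=s$ and $|\eta|$ in place of $\lambda_j$. The forms $|\eta|^{-1}\sum\eta_kc^k$ are bounded in $\mathcal G^{\sigma_0}$. So the proof of Proposition 1 applies with $\sigma=s$. Section 3 and Propositions 3 and 4 apply without change. ∎

### 4.4. Examples

**Example 1.** Let $m=1$ and $q=0$. Then $b_0$ is non-Liouville, and we may take $\xi=0$.

If $b$ does not change sign, all depths vanish. Only (b) remains, which is condition $(\mathscr A)$ of [AC] up to the critical index.

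If $b$ changes sign and $b_0\ne0$, the depth is a positive constant and $\kappa_0=1$. If $b$ changes sign and $b_0=0$, then $\ell_0(b,\zeta)$ is the oscillation of a primitive of $b$ for every $\zeta\notin\mathbb Z$. Hence $\kappa_0=0$ when $\mathbb N\setminus\mathcal Z$ is finite and all $\Omega_r$ are connected, and $\kappa_0\ge1$ otherwise. This agrees with [AC, Theorem 1(b)].

**Example 2.** In higher degrees, condition (c) produces small divisors unrelated to the integers. Let $m\ge5$, and let $\Sigma$ be the two-dimensional complex with generators $x,y$ and relator
$$y^2\,(xy^{-3}x^{-1})\,(x^2y^2x^{-2}).$$
By general position, embed $\Sigma$ in $\mathbb T^m$ so that $x$ is homotopic to the first circle and $y$ is contractible. Take a regular neighbourhood with analytic boundary. Let $B$ be a Gevrey function which vanishes outside it, increases across a collar, and equals 1 in the rest of it. Then $\Omega_r$ retracts by deformation onto $\Sigma$ for $0\le r<1$.

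With $z=e^{2\pi i\zeta_1}$, the twisted boundaries in $\Sigma$ are $\partial x=z-1$, $\partial y=0$, and $(2-3z+2z^2)y$ for the 2-cell. For $\zeta\notin\mathbb Z^m$ the torus has no twisted homology. For such $\zeta$ it follows that $\ell_1(dB,\zeta)=1$ if $(z-1)(2-3z+2z^2)=0$, and $\ell_1(dB,\zeta)=0$ otherwise.

Take $b=dB$, and assume that $\mathcal Z$ is finite. Define $\vartheta$ by $\cos2\pi\vartheta=3/4$. Then $\min(\kappa_1,1)$ is the supremum of 0 and of the numbers $\kappa\in(0,1)$ such that
$$\operatorname{dist}\big(\lambda_ja_{0,1},\ \{0,\vartheta,-\vartheta\}+\mathbb Z\big)\le\exp(-\lambda_j^\kappa)$$
for infinitely many $j$.
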